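# Multiple mixing on nilmanifolds at a rate independent of the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénard and Varjú proved that a totally ergodic $\mathbb Z^l$-action by automorphisms of a compact nilmanifold is exponentially mixing of every order $n$, with an exponent that tends to $0$ as $n\to\infty$. We prove that one explicit exponent works for all $n$, and that it is optimal up to a factor depending only on the dimension. This follows from a two-sided estimate that holds for every tuple of times, with no ergodicity assumption. We also determine exactly which actions are super-exponentially mixing of all orders. The main new tool is an equidistribution theorem for subnilmanifolds of $X^n$ whose exponent does not depend on $n$.

## 1. Introduction

Let $X=G/\Lambda$ be a compact nilmanifold of dimension $D\ge1$, with $G$ connected, simply connected and nilpotent of step $k$. Let $\mathfrak g$ be the Lie algebra of $G$, let $\mu$ be the Haar probability measure on $X$, and let $\alpha:\mathbb Z^l\to\operatorname{Aut}(X)$ be an action by automorphisms. The action is *totally ergodic* if $\alpha(z)$ is ergodic for all $z\ne0$.

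For $s=p+\theta$, with $p\ge0$ an integer and $0<\theta\le1$, let $C^s$ be the space of complex functions whose derivatives of order $p$ are $\theta$-Hölder. For $n\ge2$ and $\mathbf z=(z_1,\dots,z_n)\in(\mathbb Z^l)^n$, put

$$
E_{n,s}(\mathbf z)=\sup\Big|\int_X\prod_{i=1}^n f_i(g_i\alpha(z_i)x)\,d\mu(x)-\prod_{i=1}^n\int_X f_i\,d\mu\Big|.
$$

The supremum is over all $g_i\in G$ and all $f_i$ with $\|f_i\|_{C^s}\le1$. We study estimates of the form

$$
E_{n,s}(\mathbf z)\le C\exp\Big(-\eta\min_{i\ne j}\|z_i-z_j\|\Big)\qquad\text{for all }\mathbf z. \tag{1}
$$

### Previous results

For totally ergodic actions, mixing of all orders is due to Schmidt and Ward [SW] on tori and to Gorodnik and Spatzier [GS2] on nilmanifolds. Gorodnik and Spatzier [GS1, GS2] proved exponential mixing when $l=1$ or $n\le3$.

Bénard and Varjú [BV] proved (1) for all $l$, all $n$ and $s\in(0,1]$. Their exponent has the form $\eta=c_\alpha/((n-1)L_n)$, where $L_n$ is the exponent in the Green–Tao equidistribution theorem [GT] for $X^n$. It tends to $0$ as $n$ grows.

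Wang [W] obtained explicit rates by a different method, which needs only partial regularity of the functions. For $l=1$, Wang's rate is independent of $n$, and it can be made arbitrarily large for smooth functions if no eigenvalue is a root of unity. For $l\ge2$, the results of [W] assume only one ergodic element, but they do not cover all tuples $\mathbf z$. They hold on a set of density one with constants depending on the direction of $\mathbf z$, or on a set of density $1-\varepsilon$ with constants depending on $\varepsilon$.

For super-exponential decay of two-point correlations on tori, see Lind [Li] and Shchetka [S].

### New results

Let $h$ be the absolute logarithmic Weil height. For an algebraic integer $u$ in a number field $\mathbb K$,

$$h(u)=\frac1{[\mathbb K:\mathbb Q]}\sum_{\sigma:\mathbb K\to\mathbb C}\log^+|\sigma u|.$$

Let $\varrho(z)$ be the least height of an eigenvalue of $d\alpha(z)$ on $\mathfrak g/[\mathfrak g,\mathfrak g]$. (For a toral automorphism this is the minimal dimensionally averaged entropy of [FW].) Let $\varrho_*(z)$ be the least height of an eigenvalue on all of $\mathfrak g$. Put

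$$
\Delta(\mathbf z)=\min_{i\ne j}\varrho(z_i-z_j),\qquad
\Delta_*(\mathbf z)=\min_{i\ne j}\varrho_*(z_i-z_j),\qquad
c=(2^kD)^{-k(k+1)/2}.
$$

**Theorem 1.** *Let $\alpha$ be any $\mathbb Z^l$-action by automorphisms of $X$. For every $n\ge2$ and $\theta\in(0,1]$ there is $C>0$ such that, for all $\mathbf z$,*

$$
C^{-1}e^{-2\theta\Delta(\mathbf z)}\le E_{n,\theta}(\mathbf z)\le Ce^{-c\theta\Delta(\mathbf z)}.
$$

**Corollary 2.** *If $\alpha$ is totally ergodic, then $h_\alpha:=\inf_{z\ne0}\varrho(z)/\|z\|$ is positive. For $s=\theta\in(0,1]$, the estimate (1) holds for every $n$ with the same exponent*

$$\eta=c\,\theta\,h_\alpha .$$

*For no $n$ does it hold with $\eta>2\theta h_\alpha$.*

Following [W], call $\alpha$ *super-exponentially $n$-mixing* if for every $\eta$ there are $s$ and $C$ for which (1) holds. Let $\operatorname{ent}(z)=\sum\log^+|\lambda|$, where $\lambda$ runs over the eigenvalues of $d\alpha(z)$ on $\mathfrak g$, with multiplicity.

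**Theorem 3.** *Let $\alpha$ be any $\mathbb Z^l$-action by automorphisms of $X$.*

*(a) For all $n\ge2$ and $0<\varepsilon<s$ there is $C$ such that $E_{n,s}(\mathbf z)\le Ce^{-(s-\varepsilon)\Delta_*(\mathbf z)}$ for all $\mathbf z$.*

*(b) If $d\alpha(z)$ has the eigenvalue $1$ on $\mathfrak g$, then for every $s>0$ there is $C$ such that*
$$E_{2,s}(0,Nz)\ge C^{-1}N^{-C}e^{-N\operatorname{ent}(z)}\qquad(N\ge1).$$

*(c) The following are equivalent:*

- *$\alpha$ is super-exponentially $2$-mixing;*
- *$\alpha$ is super-exponentially $n$-mixing for all $n$, with $s=s(\eta)$ independent of $n$;*
- *no $d\alpha(z)$ with $z\ne0$ has a root of unity as an eigenvalue on $\mathfrak g$.*

As in [BV], the constants $C$ in the upper bounds are ineffective, because we use the subspace theorem. We do not claim that the value of $c$ is optimal.

Theorem 1 rests on an equidistribution theorem. A *subnilmanifold* of $X^n$ is a set $S=gH\Lambda^n/\Lambda^n$, where $g\in G^n$ and $H\le G^n$ is a closed connected subgroup in which $H\cap\Lambda^n$ is cocompact. Let $\mu_S$ be its homogeneous probability measure. Identify $G/[G,G]$ with $\mathbb R^d$ so that $\Lambda$ maps onto $\mathbb Z^d$, and denote projection to $\mathbb R^d$ or $(\mathbb R^d)^n$ by a bar. With $\langle q\rangle=\max(1,|q|)$, define

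$$
L(S)=\bar H^\perp\cap(\mathbb Z^d)^n,\qquad
Z(S)=\inf_{q\in L(S)\setminus\{0\}}\ \prod_{i=1}^n\langle q_i\rangle .
$$

The number $Z(S)$ is an analogue of the Zaremba index in numerical integration.

**Theorem 4.** *Let $k\ge2$, $n\ge1$ and $\theta\in(0,1]$. There is $C=C(X,n,\theta)$ such that, for every subnilmanifold $S\subset X^n$ and all $f_i\in C^\theta$,*

$$
\Big|\mu_S(f_1\otimes\dots\otimes f_n)-\prod_i\mu(f_i)\Big|\le C\,Z(S)^{-2c\theta}\prod_i\|f_i\|_{C^\theta}.
$$

### Method

The reduction of mixing to equidistribution in $X^n$ and to a unit equation is taken from [GS2, BV]. In [BV] both steps lose a factor depending on $n$. The loss in the unit equation disappears if a relation $q$ is measured by $\prod\langle q_i\rangle$ instead of $\max|q_i|$. The difficulty is to prove equidistribution in terms of this larger quantity, with an exponent independent of $n$.

We use the differencing construction $G^\square$ of Green and Tao [GT]. Like Leng [Le], we induct along the lower central series and look for many horizontal characters at once. The exponents in [Le] are polynomial in the dimension, and so would depend on $n$ here.

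Our inductive statement is different. If $m$ of the functions have a nonzero frequency at the top level and the correlation is $\delta$, then $L(S)$ contains a lattice of rank *proportional to $m$* and of determinant $O(\delta^{-A})$. Such a lattice has vectors of length $\delta^{-O(1/m)}$. In dimension $O(m)$ there are only $\delta^{-O(1)}$ integer vectors that short. So the pigeonhole step of the induction costs a power of $\delta$ that does not depend on $m$.

## 2. Preliminaries

Implied constants may depend on $X$, $\alpha$, $n$, regularity indices and $\varepsilon$. They never depend on $S$, $\mathbf z$, the functions, or the parameters $\delta$ and $t$ below. All norms satisfy $\|f\|_\infty\le\|f\|_{C^s}$. We write $e(x)=e^{2\pi ix}$.

### Frequencies

Let $G_1=G$ and $G_{j+1}=[G,G_j]$. Identify $V_j=G_j/G_{j+1}$ with $\mathbb R^{d_j}$ so that $\Lambda\cap G_j$ maps onto $\mathbb Z^{d_j}$. Thus $d_1=d$.

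A function $f$ on $X$ has *frequency $\xi\in\mathbb Z^{d_j}$ at level $j$* if

$$f(ux)=e(\xi\cdot u)f(x)\qquad(u\in G_j,\ x\in X),$$

where $\xi\cdot u$ is computed in $V_j$. Such a function is $G_{j+1}$-invariant, and its translates $f(g\,\cdot)$ have the same frequency. If $\xi\ne0$, we call $f$ *pure of level $j$*. A pure function has mean zero.

Fix a smooth section $\tau:V_j\to G_j$. If $f$ is $G_{j+1}$-invariant, then $u\mapsto f(\tau(u)x)$ is $\mathbb Z^{d_j}$-periodic, and

$$f_\xi(x)=\int_{[0,1]^{d_j}}f(\tau(u)x)\,e(-\xi\cdot u)\,du$$

has frequency $\xi$ at level $j$. For smooth $f$ and an integer $r\ge1$, integration by parts in $u$ gives

$$
f=\sum_\xi f_\xi,\qquad \sum_\xi\|f_\xi\|_{C^r}\ll\|f\|_{C^{r+D+1}}. \tag{2}
$$

For any continuous $f$, put $P_{k+1}f=f$, and let $P_jf$ be the component of $P_{j+1}f$ with frequency $0$ at level $j$. Then $P_jf$ is $G_j$-invariant and $P_1f=\mu(f)$. Each $P_j$ is an average of translations by elements of a compact set, so it is bounded on every $C^s$.

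We will use the following consequence of multilinearity.

**Selection.** Let $\Phi$ be a bounded $n$-linear form on $C(X)$ with $|\Phi(f_1,\dots,f_n)|\ge\delta>0$. Suppose that $f_i=\sum_\nu f_{i,\nu}$ with $\sum_\nu\|f_{i,\nu}\|_{C^r}\ll1$. Then we can choose one summand for each $i$, rescale it to have $C^r$-norm $1$, and retain $|\Phi|\gg\delta$.

Finally, commutators induce an alternating bilinear map $[\cdot,\cdot]:V_1\times V_1\to V_2$. It is integral on integer vectors, and its image spans $V_2$. For $\zeta\in\mathbb Z^{d_2}$, define the integer matrix $\omega_\zeta$ by

$$(\omega_\zeta x)\cdot y=\zeta\cdot[x,y].$$

If $\zeta\ne0$, then $\omega_\zeta$ is nonzero and antisymmetric, so its rank is at least $2$.

### Lattices

By a *lattice* we mean a subgroup $M$ of some $\mathbb Z^N$, of any rank. Let $\det M$ be its covolume in its real span $M_{\mathbb R}$, with $\det\{0\}=1$. For a matrix $T$, let $\Pi(T)\ge1$ be the product of its singular values that exceed $1$. We use the following standard facts.

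- **(L1)** $\det M\ge1$, and $\det(M^\perp\cap\mathbb Z^N)=\det(M_{\mathbb R}\cap\mathbb Z^N)\le\det M$.
- **(L2)** For an integer matrix $T$, we have $\det(M\cap\ker T)\cdot\det(TM)\le\Pi(T)\det M$.
- **(L3)** (Minkowski) If $M$ has rank $p$, its successive minima $1\le\lambda_1\le\dots\le\lambda_p$ satisfy $\lambda_1\cdots\lambda_p\ll_N\det M$.
- **(L4)** (Blichfeldt) If $M$ has rank $p$ and a finite set $Y\subset M$ affinely spans $M_{\mathbb R}$, then $|Y|\le p+p!\operatorname{vol}_p(\operatorname{conv}Y)/\det M$.

To see (L2), project $M$ orthogonally along the span of $M\cap\ker T$. The image has covolume $\det M/\det(M\cap\ker T)$. The map $T$ sends it bijectively onto $TM$ and expands volumes by at most $\Pi(T)$.

## 3. A density lemma

The next lemma takes the place of the bracket polynomial lemmas of [GT, Le]. Its point is that the exponent of $\sigma$ does not depend on $N$.

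**Lemma 5.** *Let $U\subset\mathbb R^N$ be a rational subspace. Let $v\in U$ satisfy $|v|\le1$ and lie in no proper rational subspace of $U$. For $t\in\mathbb N$, let $w_t\in\mathbb Z^N$ satisfy $|w_t-tv|\le C_0$. Let $\Omega$ be an $N\times N$ integer matrix and let $q\in\mathbb Z^N$. Suppose that*

$$q+\Omega w_t\in U^\perp$$

*for all $t$ in a set $\mathcal T$ of upper density at least $\sigma>0$. Then $U^\perp\cap\mathbb Z^N$ contains a lattice of rank at least $\frac12\operatorname{rank}\Omega$ and determinant $\ll_{N,C_0}\Pi(\Omega)/\sigma$.*

*Proof.* If $U=0$, take $\mathbb Z^N$. Otherwise $v\ne0$. Fix $t_0\in\mathcal T$, let $M$ be the lattice generated by the vectors $w_t-w_{t_0}$ with $t\in\mathcal T$, and let $p$ be its rank. Then $\Omega M\subset U^\perp$. Since $(w_t-w_{t_0})/t\to v$, the rational subspace $M_{\mathbb R}$ contains $v$, and therefore contains $U$.

For large $T$, the set

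$$Y_T=\{w_t-w_{t_0}:t\in\mathcal T,\ t\le T\}$$

affinely spans $M_{\mathbb R}$. It lies within distance $2C_0$ of a segment of length $T|v|$ in $M_{\mathbb R}$, so its convex hull has $p$-dimensional volume $\ll T|v|+1$.

The sequence $w_t$ takes each value at most $1+2C_0/|v|\ll1/|v|$ times. Hence $|Y_T|\gg\sigma T|v|$ for arbitrarily large $T$. Applying (L4) and letting $T\to\infty$ along these values gives

$$\det M\ll1/\sigma .$$

The two lattices $M^\perp\cap\mathbb Z^N$ and $\Omega M$ lie in $U^\perp$. By (L1) and (L2), both have determinant $\ll\Pi(\Omega)/\sigma$. Their ranks add up to at least

$$(N-p)+(p-\dim\ker\Omega)=\operatorname{rank}\Omega .$$

So one of them has the required rank. ∎

## 4. A large correlation forces many relations

Following [GT], put

$$G^\square=\{(g',g)\in G^2:g'g^{-1}\in G_2\},\qquad\Lambda^\square=G^\square\cap\Lambda^2,\qquad X^\square=G^\square/\Lambda^\square .$$

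This is a compact nilmanifold of dimension at most $2D-1$. The Lie algebra of $G^\square$ is $(\mathfrak g_2\times0)\oplus\operatorname{diag}(\mathfrak g)$, where $\mathfrak g_j$ is the Lie algebra of $G_j$. By induction, the $j$-th term of its lower central series is $(\mathfrak g_{j+1}\times0)\oplus\operatorname{diag}(\mathfrak g_j)$. Thus

$$
G^\square_j=\{(g',g)\in G_j\times G_j:\ g'g^{-1}\in G_{j+1}\}. \tag{3}
$$

In particular, the homomorphism $(g',g)\mapsto(\bar g,\ g'g^{-1}G_3)$ identifies the abelianization of $G^\square$ with $V_1\times V_2$. It maps $\Lambda^\square$ onto $\mathbb Z^d\times\mathbb Z^{d_2}$.

For $I\subset\{1,\dots,n\}$, let $L_I(S)$ be the set of $q\in L(S)$ with $q_i=0$ for all $i\notin I$. We regard it as a lattice in $(\mathbb Z^d)^I$.

**Proposition 6.** *Fix an integer $b\ge12$, and put $K_j=b^{j-2}$ and $A_j=b^{j(j-1)/2}$. Let $j\ge2$, and let $X$ be a nilmanifold of dimension $D$ with $2^jD\le b$. Let $S\subset X^n$ be a subnilmanifold, and let $I\subset\{1,\dots,n\}$ have $m\ge1$ elements.*

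*Let $f_1,\dots,f_n$ be smooth functions with $\|f_i\|_{C^{jb}}\le1$. Assume that $f_i$ is pure of level $j$ for $i\in I$, and $G_j$-invariant for $i\notin I$. If*

$$|\mu_S(f_1\otimes\dots\otimes f_n)|\ge\delta>0,$$

*then $L_I(S)$ contains a lattice of rank at least $m/K_j$ and determinant $\ll_{X,n,b}\delta^{-A_j}$.*

*Proof.* We induct on $j$, for all $X$ at once. Steps 1–3 apply to every $j\ge2$. Note that $\delta\le1$. For $i\in I$, let $\xi_i\ne0$ be the frequency of $f_i$.

**Step 1: normalization.** Write $S=gH\Lambda^n/\Lambda^n$ and $g=g_0\lambda$, with $g_0$ in a fixed compact set and $\lambda\in\Lambda^n$. Replace $H$ by $\lambda H\lambda^{-1}$ and absorb $g_0$ into the functions. This preserves $L(S)$ and the frequencies, and changes the norms by a bounded factor.

Next, expand each $f_i$ with $i\notin I$ at level $j-1$ using (2), and apply selection. Writing $F=\bigotimes f_i$, we may now assume:

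- $S=H\Lambda^n/\Lambda^n$;
- each $f_i$ with $i\notin I$ has a frequency, possibly zero, at level $j-1$;
- $\|f_i\|_{C^{jb-D-1}}\le1$ for all $i$, and $|\mu_S(F)|\gg\delta$.

**Step 2: differencing.** By L. Green's theorem [AGH], almost every $a\in H$ acts ergodically on $S$. Choose such an $a$ so that $|\bar a|\le1$ and $\bar a$ lies in no proper rational subspace of $\bar H$. By the mean ergodic theorem, the Cesàro means of

$$\kappa_t=\int F(a^tx)\overline{F(x)}\,d\mu_S(x)$$

tend to $|\mu_S(F)|^2$. Since $|\kappa_t|\le1$, there is a set $\mathcal T\subset\mathbb N$ of upper density $\gg\delta^2$ on which $|\kappa_t|\gg\delta^2$.

Write $a^t=\beta_t\gamma_t$, with $\beta_t$ in a fixed compact subset of $G^n$ and $\gamma_t\in\Lambda^n$. Define functions on $X^\square$ by

$$f_{i,t}\big((g',g)\Lambda^\square\big)=f_i(\beta_{t,i}\,g'\Lambda)\,\overline{f_i(g\Lambda)} .$$

Their $C^{jb-D-1}$-norms are $\ll1$. Let

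$$H_t=\{(\gamma_{t,i}\,y_i\,\gamma_{t,i}^{-1},\ y_i)_{i\le n}:y\in H\}\le(G^\square)^n.$$

The natural isomorphism $H\to H_t$ takes $H\cap\Lambda^n$ onto $H_t\cap(\Lambda^\square)^n$. So $H_t$ defines a subnilmanifold $S_t\subset(X^\square)^n$ through the identity coset. Since $a^ty\Lambda^n=\beta_t\gamma_ty\gamma_t^{-1}\Lambda^n$, we have

$$\kappa_t=\mu_{S_t}\Big(\bigotimes_i f_{i,t}\Big).$$

The projection $\bar H_t$ consists of the vectors $(\bar y_i,[\bar\gamma_{t,i},\bar y_i])_{i\le n}$ with $y\in H$. For $(q,\zeta)\in(\mathbb Z^d)^I\times(\mathbb Z^{d_2})^I$, it follows that

$$
(q,\zeta)\in L_I(S_t)\iff q+\Omega_\zeta w_t\in L_I(S), \tag{4}
$$

where $w_t=(\bar\gamma_{t,i})_{i\in I}$ and $\Omega_\zeta=\bigoplus_{i\in I}\omega_{\zeta_i}$.

Let $U$ and $v$ be the projections of $\bar H$ and $\bar a$ to $(\mathbb R^d)^I$. Then $L_I(S)=U^\perp\cap(\mathbb Z^d)^I$, the vector $v$ lies in no proper rational subspace of $U$, and $|w_t-tv|\ll1$. Also

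$$\operatorname{rank}\Omega_\zeta\ge2\,\#\{i:\zeta_i\ne0\},\qquad\Pi(\Omega_\zeta)\ll\prod_{i\in I}\langle\zeta_i\rangle^D .$$

Lemma 5 therefore gives the following statement.

> **(∗)** If a fixed vector $(q,\zeta)$ lies in $L_I(S_t)$ for a set of $t$ of upper density at least $\sigma>0$, then $L_I(S)$ contains a lattice of rank at least $\#\{i:\zeta_i\neq0\}$ and determinant $\ll\sigma^{-1}\prod_{i\in I}\langle\zeta_i\rangle^D$.

**Step 3: the level drops.** By (3), the function $f_{i,t}$ is $G^\square_{j-1}$-invariant for $i\notin I$, and $G_j^\square$-invariant for $i\in I$. For $i\in I$ we also have

$$f_{i,t}((u,1)x)=e(\xi_i\cdot u)f_{i,t}(x)\qquad(u\in G_j).$$

Since $G_j\times\{1\}\subset G^\square_{j-1}$, every nonzero component of $f_{i,t}$ at level $j-1$ has a frequency that restricts to $\xi_i$ on $G_j\times\{1\}$. In particular, that component is pure.

Expand these functions by (2) on $X^\square$, which costs at most $2D$ derivatives, and apply selection. Note that $3D+1\le b$. For each $t\in\mathcal T$ we obtain smooth functions $f'_{i,t}$ with

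$$
\|f'_{i,t}\|_{C^{(j-1)b}}\le1,\qquad\Big|\mu_{S_t}\Big(\bigotimes_i f'_{i,t}\Big)\Big|\gg\delta^2. \tag{5}
$$

They are pure of level $j-1$ for $i\in I$, and $G^\square_{j-1}$-invariant for $i\notin I$.

**Step 4: the case $j=2$.** Here $f'_{i,t}$ is constant for $i\notin I$. For $i\in I$, it is a multiple of a character of $(V_1\times V_2)/\mathbb Z^{d+d_2}$ with frequency $(q_i,\xi_i)$, where $q_i$ depends on $t$. The norm bound in (5) shows that its amplitude is $\ll\langle(q_i,\xi_i)\rangle^{-b}$. The second bound in (5) then forces

$$(q,\xi)\in L_I(S_t),\qquad\prod_{i\in I}\langle(q_i,\xi_i)\rangle^{-b}\gg\delta^2 .$$

Since $b>d+d_2$, the sum of this product over all integer vectors is finite. Hence only $O(\delta^{-2})$ vectors can occur, and one of them occurs for a set of $t$ of upper density $\gg\delta^4$.

We also have $\prod\langle\xi_i\rangle^D\ll\delta^{-2}$, and every $\xi_i$ is nonzero. So (∗) gives a lattice of rank at least $m$ and determinant $\ll\delta^{-6}$. This suffices, because $K_2=1$ and $A_2=b\ge6$.

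**Step 5: the case $j\ge3$.** Put $K=K_{j-1}$ and $A=A_{j-1}$. Since $2^{j-1}\dim X^\square\le b$, the induction hypothesis applies to (5). For each $t\in\mathcal T$, it gives a lattice in $L_I(S_t)$ of some rank $p\ge m/K$ and of determinant $\ll\delta^{-2A}$.

Take linearly independent vectors realizing the first $p'=\lceil p/2\rceil$ successive minima of this lattice, and let $M_t$ be the lattice they generate. All minima are at least $1$. So (L3) gives $\lambda_1\cdots\lambda_{p'}\ll\delta^{-2A}$ and $\lambda_{p'}^{p/2}\ll\delta^{-2A}$. Thus

$$\operatorname{rank}M_t\ge\frac m{2K},\qquad\det M_t\ll\delta^{-2A},$$

and $M_t$ has a basis of vectors of length $\ll R:=\delta^{-4AK/m}$.

Let $J_t$ be the set of $i\in I$ such that $\zeta_i\neq0$ for some $(q,\zeta)\in M_t$. There are two cases.

*Case 1: $|J_t|\le m/(4DK)$ for some $t\in\mathcal T$.* The image of $M_t$ under the projection $(q,\zeta)\mapsto\zeta$ has rank at most $D|J_t|\le m/(4K)$. So the kernel of this projection on $M_t$ has rank at least $m/(4K)$. By (L1) and (L2), its determinant is $\ll\delta^{-2A}$. By (4), it is contained in $L_I(S)\times\{0\}$.

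*Case 2: $|J_t|>m/(4DK)$ for all $t\in\mathcal T$.* For each $i\in J_t$, choose a coordinate of $\zeta_i$ that does not vanish identically on $M_t$. In terms of our basis of $M_t$, the product of these coordinates is a nonzero polynomial of degree at most $m$. It is therefore nonzero at some point of $\{0,\dots,m\}^{p'}$. This gives a vector $(q,\zeta)\in M_t$ of length $\ll R$ with $\zeta_i\ne0$ for all $i\in J_t$.

The ambient dimension is $(d+d_2)m\le Dm$, so the number of possible vectors is

$$\ll R^{Dm}=\delta^{-4AKD}.$$

One of them occurs for a set of $t$ of upper density $\gg\delta^{2+4AKD}$. It also satisfies $\prod\langle\zeta_i\rangle^D\ll R^{Dm}$. By (∗), $L_I(S)$ contains a lattice of rank at least $m/(4DK)$ and determinant $\ll\delta^{-2-8AKD}$.

In both cases we have rank at least $m/(4DK)$ and determinant $\ll\delta^{-2-8AKD}$. Since $j\ge3$, we have $8D\le b$. Hence

$$4DK\le bK=K_j,\qquad 2+8AKD\le2+b^{j-2}A\le b^{j-1}A=A_j .$$

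This completes the induction. ∎

## 5. Proof of Theorem 4

If $L(S)=0$, then $S=X^n$ and there is nothing to prove. So assume that $Z=Z(S)$ is finite. Put

$$b=2^kD,\qquad r=(k+1)b,\qquad a=\frac1{A_kK_k}=b^{2-k(k+1)/2}.$$

Since $k\ge2$, we have $D\ge k+1$, and so $b\ge4(k+1)\ge12$. Let

$$\Phi(f_1,\dots,f_n)=\mu_S\Big(\bigotimes_i f_i\Big)-\prod_i\mu(f_i).$$

**Smooth functions.** We first show that

$$
|\Phi(f_1,\dots,f_n)|\ll Z^{-a}\prod_i\|f_i\|_{C^r} \tag{6}
$$

for smooth $f_i$. Assume that $\|f_i\|_{C^r}\le1$ and that $\delta=|\Phi(f_1,\dots,f_n)|>0$. By (2),

$$f_i=\mu(f_i)+\sum_{j=1}^k\ \sum_{\xi\in\mathbb Z^{d_j}\setminus\{0\}}(P_{j+1}f_i)_\xi ,$$

and the $C^{kb}$-norms of the terms have sum $\ll1$. By selection, we may replace each $f_i$ by a constant or a pure function, of $C^{kb}$-norm $1$, and retain $|\Phi|\gg\delta$.

These functions are not all constant, because $\Phi\neq0$. Hence the product of their means vanishes, and $|\mu_S(\bigotimes f_i)|\gg\delta$. Let $j$ be the highest level that occurs, let $I$ be the set of indices at that level, and let $m=|I|$.

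If $j=1$, then $\bigotimes f_i$ is a multiple of a character with some frequency $q\ne0$. Its integral over $S$ is nonzero, so $q\in L(S)$. Therefore $\delta\ll\prod\langle q_i\rangle^{-1}\le Z^{-1}$.

If $j\ge2$, the functions with $i\notin I$ are $G_j$-invariant. Proposition 6 and (L3) give a nonzero $q\in L_I(S)$ with $|q|\ll\delta^{-A_jK_j/m}$. At most $m$ of the $q_i$ are nonzero, so

$$Z\le|q|^m\ll\delta^{-A_jK_j}\le\delta^{-1/a}.$$

This proves (6).

**Hölder functions.** Let $\|f_i\|_{C^\theta}\le1$. Mollify $f_i$ at the scales $2^{-p}$ and take successive differences. This gives a uniformly convergent expansion $f_i=\sum_{p\ge0}f_{i,p}$ into smooth functions with

$$\|f_{i,p}\|_\infty\ll2^{-\theta p},\qquad\|f_{i,p}\|_{C^r}\ll2^{rp}.$$

For $\mathbf p\in\mathbb Z_{\ge0}^n$, write $|\mathbf p|=\sum p_i$, and put $\nu=\theta/(2r)<1/2$. By the trivial bound and (6),

$$
|\Phi(f_1,\dots,f_n)|\ll\sum_{\mathbf p}\min\big(2^{-\theta|\mathbf p|},\ 2^{r|\mathbf p|}Z^{-a}\big)
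\le Z^{-a\nu}\sum_{\mathbf p}2^{(r\nu-\theta(1-\nu))|\mathbf p|}\ll Z^{-a\nu}.
$$

Finally, since $a=cb^2$,

$$a\nu=\frac{b}{2(k+1)}\,c\theta\ge2c\theta .\qquad∎$$

## 6. Proofs of Theorem 1 and Corollary 2

### The unit equation

Let $\mathbb K$ be a number field with ring of integers $\mathcal O$, and let $\operatorname{Ht}$ be the absolute multiplicative projective height. We use Schmidt's subspace theorem in the following form [BG, Corollary 7.2.5].

> For each embedding $\sigma:\mathbb K\to\mathbb C$, let $\ell_{\sigma,1},\dots,\ell_{\sigma,N}$ be linearly independent linear forms on $\mathbb K^N$, the same for complex conjugate embeddings. For every $\varepsilon>0$, the nonzero $x\in\mathcal O^N$ with $\prod_{\sigma}\prod_i|\sigma\ell_{\sigma,i}(x)|\le\operatorname{Ht}(x)^{-\varepsilon}$ lie in finitely many proper subspaces.

The next lemma is essentially due to Evertse [E]. We follow the proof in [BV, §3], keeping track of the size of each coefficient separately.

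**Lemma 7.** *Let $0<\varepsilon<1$. Suppose that $\sum_{i=1}^na_iu_i=0$, where $u_i\in\mathcal O^\times$ and the $a_i\in\mathcal O$ are not all zero. Put $Q=\prod_i\max(1,\max_\sigma|\sigma a_i|)$. Then*

$$Q\gg_{\mathbb K,n,\varepsilon}\exp\Big((1-\varepsilon)\min_{i\ne j}h(u_i/u_j)\Big).$$

*Proof.* For $n=2$, we have $h(u_1/u_2)=h(a_2/a_1)\le\log Q$.

Let $n\ge3$. By induction we may assume that no $a_i$ vanishes. Since $\log\operatorname{Ht}(u)\ge h(u_1/u_2)$, we may also assume that $Q\le\operatorname{Ht}(u)^{1-\varepsilon}$.

The point $x=(a_iu_i)_i$ lies in the hyperplane $\sum x_i=0$, which we identify with $\mathbb K^{n-1}$ by the first $n-1$ coordinates. Its height is at most $Q\operatorname{Ht}(u)\le\operatorname{Ht}(u)^2$. For each $\sigma$, take all the coordinate forms $x_i$ except one for which $|\sigma u_i|$ is maximal. Since $\prod_\sigma|\sigma u_i|=1$ for each $i$, the double product in the subspace theorem is at most

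$$(Q/\operatorname{Ht}(u))^{[\mathbb K:\mathbb Q]}\le\operatorname{Ht}(u)^{-\varepsilon}\le\operatorname{Ht}(x)^{-\varepsilon/2}.$$

There are finitely many choices of forms. So $x$ satisfies one of finitely many nontrivial relations $\sum_{i<n}c_ix_i=0$ with $c_i\in\mathcal O$. Now apply the induction hypothesis to the coefficients $c_ia_i$. ∎

Let $B_j(z)\in\mathrm{GL}_{d_j}(\mathbb Z)$ be the matrix of $\alpha(z)$ on $V_j$. Define

$$Z_j(\mathbf z)=\min\Big\{\prod_i\langle q_i\rangle:\ 0\ne q\in(\mathbb Z^{d_j})^n,\ \sum_iB_j(z_i)^{\mathsf T}q_i=0\Big\}.$$

**Lemma 8.** *For $0<\varepsilon<1$, we have $Z_1(\mathbf z)\gg e^{(1-\varepsilon)\Delta(\mathbf z)}$, and $Z_j(\mathbf z)\gg e^{(1-\varepsilon)\Delta_*(\mathbf z)}$ for all $j\le k$.*

*Proof.* Over a suitable number field $\mathbb K$, choose a basis of vectors in $\mathcal O^{d_j}$ in which all the commuting matrices $B_j(z)$ are upper triangular. The diagonal entries are homomorphisms $\chi:\mathbb Z^l\to\mathcal O^\times$.

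Given a nonzero solution $q$, let $w$ be the first basis vector for which some $a_i=q_i\cdot w$ is nonzero. Let $\chi$ be the corresponding diagonal entry. Pairing the relation with $w$ gives

$$\sum_ia_i\chi(z_i)=0,\qquad|\sigma a_i|\ll|q_i|\ \text{ for all }\sigma .$$

Each ratio $\chi(z_i)/\chi(z_{i'})$ is an eigenvalue of $B_j(z_i-z_{i'})$, and hence of $d\alpha(z_i-z_{i'})$ on $\mathfrak g$. Lemma 7 gives both claims. ∎

### The upper bound in Theorem 1

Let $k\ge2$. Apply Theorem 4 to

$$S=\{(g_1\alpha(z_1)x,\dots,g_n\alpha(z_n)x):x\in X\}.$$

For every choice of the $g_i$, we have $Z(S)=Z_1(\mathbf z)\gg e^{\Delta(\mathbf z)/2}$. Hence $E_{n,\theta}(\mathbf z)\ll e^{-c\theta\Delta(\mathbf z)}$.

If $k=1$, then $\Delta_*=\Delta$ and $c\le1/2$. The bound is then a case of Theorem 3(a), which is proved independently in §7.

### The lower bound in Theorem 1

We prove, for every $s>0$, that

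$$
E_{n,s}(\mathbf z)\gg e^{-2s\Delta(\mathbf z)}. \tag{7}
$$

After relabelling, $\Delta(\mathbf z)=h(u)$ with $u=\chi(z_1-z_2)$, where $\chi$ is one of the finitely many joint eigencharacters of the matrices $B_1(z)^{\mathsf T}$. Let $\mathbb K=\mathbb Q(\chi(\mathbb Z^l))$. Fix a nonzero $w\in\mathcal O^d$ with $B_1(z)^{\mathsf T}w=\chi(z)w$ for all $z$.

For $a\in\mathbb K$, put $q(a)=\operatorname{Tr}_{\mathbb K/\mathbb Q}(aw)\in\mathbb Q^d$. Then $B_1(z)^{\mathsf T}q(a)=q(\chi(z)a)$. So the kernel of $q$ is an ideal of $\mathbb K$. It is proper because the trace form is nondegenerate. Hence $q$ is injective.

By Minkowski's convex body theorem, there is a nonzero $a\in\mathcal O$ with

$$|\sigma a|\le C_{\mathbb K}\,\frac{e^{h(u)}}{\max(1,|\sigma u|)}\qquad\text{for all }\sigma .$$

Indeed, the product of the right-hand sides is $C_{\mathbb K}^{[\mathbb K:\mathbb Q]}$, independently of $u$.

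The nonzero integer vectors $q_1=q(a)$ and $q_2=-q(ua)$ have length $\ll e^{h(u)}$ and satisfy

$$B_1(z_1)^{\mathsf T}q_1+B_1(z_2)^{\mathsf T}q_2=0.$$

Take $f_i(g\Lambda)=e(q_i\cdot\bar g)$ for $i=1,2$, take $f_i=1$ for $i>2$, and take all $g_i=1$. The correlation is $1$, the product of the means is $0$, and $\prod\|f_i\|_{C^s}\ll e^{2sh(u)}$. This proves (7). ∎

### Proof of Corollary 2

For a homomorphism $\chi:\mathbb Z^l\to\mathcal O^\times$, the function

$$h(\chi(z))=\frac1{2[\mathbb K:\mathbb Q]}\sum_\sigma\big|\log|\sigma\chi(z)|\big|$$

extends to a seminorm on $\mathbb R^l$. Suppose that $\chi(z)$ is not a root of unity for any $z\ne0$. By the theorems of Kronecker and Northcott, the seminorm is then bounded away from zero on $\mathbb Z^l\setminus\{0\}$. It must be a norm: otherwise all its balls would have infinite volume, and would contain nonzero integer points by Minkowski's theorem. Thus

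$$
h(\chi(z))\gg\|z\|. \tag{8}
$$

If $\alpha$ is totally ergodic, so is its factor on $\mathbb R^d/\mathbb Z^d$. Then (8) applies to every eigencharacter of $B_1$, so $h_\alpha>0$. Theorem 1 gives (1) with $\eta=c\theta h_\alpha$.

If $\eta>2\theta h_\alpha$, choose $z\neq0$ with $2\theta\varrho(z)<\eta\|z\|$, and put $z_i=iNz$. Then $\Delta(\mathbf z)=N\varrho(z)$, and (7) contradicts (1) as $N\to\infty$. ∎

## 7. Proof of Theorem 3

### Part (a)

Let $\|f_i\|_{C^s}\le1$, and put

$$\mathcal I_j=\int\prod_i(P_jf_i)(g_i\alpha(z_i)x)\,d\mu(x).$$

We must bound $\mathcal I_{k+1}-\mathcal I_1$, so it suffices to bound each difference $\mathcal I_{j+1}-\mathcal I_j$.

Fix $j$ and let $\phi_i=P_{j+1}f_i$. Choose a smooth function $\psi$ on $\mathbb R^{d_j}$ that equals $1$ near $0$ and is supported in the open unit ball. For $p\ge0$, put

$$\Sigma_p\phi_i=\sum_\xi\psi(2^{-p}\xi)\,(\phi_i)_\xi .$$

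The periodic functions $u\mapsto\phi_i(\tau(u)x)$ are bounded in $C^s$, uniformly in $x$. On them, $\Sigma_p$ acts by convolution, at scale $2^{-p}$, with a Schwartz kernel of integral $1$ whose higher moments vanish. Taylor's formula gives $\|\phi_i-\Sigma_p\phi_i\|_\infty\ll2^{-sp}$.

Thus $\phi_i=\sum_{p\ge0}\phi_{i,p}$, where $\phi_{i,0}=\Sigma_0\phi_i=P_jf_i$ and $\phi_{i,p}=(\Sigma_p-\Sigma_{p-1})\phi_i$ for $p\ge1$. We have $\|\phi_{i,p}\|_\infty\ll2^{-sp}$. For $p\ge1$, the function $\phi_{i,p}$ involves only frequencies with $0<|\xi|\le2^p$.

If functions $\varphi_i$ have frequencies $\xi_i$ at level $j$, then $\prod_i\varphi_i(g_i\alpha(z_i)x)$ has frequency $\sum_iB_j(z_i)^{\mathsf T}\xi_i$. Its integral vanishes unless this sum is zero.

Now expand $\mathcal I_{j+1}$. The term $\mathbf p=0$ is $\mathcal I_j$, and a term $\mathbf p\ne0$ vanishes unless $2^{|\mathbf p|}\ge Z_j(\mathbf z)$. Hence

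$$|\mathcal I_{j+1}-\mathcal I_j|\ll\sum_{2^{|\mathbf p|}\ge Z_j(\mathbf z)}2^{-s|\mathbf p|}\ll Z_j(\mathbf z)^{-s+\varepsilon/2}.$$

Lemma 8, with $\varepsilon/(2s)$ in place of $\varepsilon$, completes the proof.

### Part (b)

We use two standard facts about the irreducible unitary representation $\pi_\ell$ that Kirillov's theory attaches to $\ell\in\mathfrak g^*$.

1. If $\ell$ is rational, it has a rational polarizing subgroup [CG]. If $e(\ell\circ\log)$ is trivial on the intersection of that subgroup with $\Lambda$, then $\pi_\ell$ occurs in $L^2(X)$ [H, R]. This condition holds after multiplying $\ell$ by a suitable positive integer.

2. Let $\mathfrak i_1\subset\dots\subset\mathfrak i_D$ be a complete flag of ideals of $\mathfrak g$. The sum $\mathfrak p$ of the radicals of the form $\ell([\cdot,\cdot])$ on the $\mathfrak i_j$ is a polarization (Vergne), so $\pi_\ell$ is induced from $\exp\mathfrak p$. Suppose that $Y_1,\dots,Y_p$ is a basis of a complement of $\mathfrak p$, and that each $\mathfrak p+\operatorname{span}(Y_1,\dots,Y_i)$ is a subalgebra. Then restriction to the cross-section $\exp(t_pY_p)\cdots\exp(t_1Y_1)$ realizes $\pi_\ell$ on $L^2(\mathbb R^p)$, and Schwartz functions are smooth vectors [CG].

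Let $B=d\alpha(z)$. Since $B$ is rational and has the eigenvalue $1$, there is a rational $\ell\ne0$ with $\ell\circ B=\ell$. By fact 1, we may assume that a subspace $\mathcal H\subset L^2(X)$ carries $\pi_\ell$. It is orthogonal to the constants.

Write $B=B_+B_\circ$, where $B_+$ acts by $|\lambda|$ on the generalized $\lambda$-eigenspace of $B$. Then $B_+$ is an $\mathbb R$-diagonalizable automorphism of $\mathfrak g$ that commutes with $B$ and preserves $\ell$. All eigenvalues of $B_\circ$ have modulus $1$, so $\|B_\circ^N\|\ll N^D$.

Refine the lower central series to a complete flag of $B_+$-invariant ideals. Then $\mathfrak p$ and the subalgebras $\mathfrak p+\mathfrak i_j$ are $B_+$-invariant. So in fact 2 we may take the $Y_i$ to be eigenvectors of $B_+$, with eigenvalues $a_i>0$.

In the induced model, composition with the automorphism of $G$ defined by $B_+$ gives, after normalization, the unitary operator

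$$W\varphi(t)=(a_1\cdots a_p)^{1/2}\varphi(a_1t_1,\dots,a_pt_p)$$

on $\mathcal H\cong L^2(\mathbb R^p)$. Let $Tf=f\circ\alpha(z)$. For $Y\in\mathfrak g$, let $\partial_Yf(x)=\frac d{dt}\big|_{t=0}f(\exp(tY)x)$. On smooth vectors we have $\partial_YT=T\partial_{BY}$ and $\partial_YW=W\partial_{B_+Y}$. Therefore

$$\partial_Y\,T^NW^{-N}=T^NW^{-N}\,\partial_{B_\circ^NY}.$$

Let $\varphi\in\mathcal H$ correspond to the normalized Gaussian $2^{p/4}e^{-\pi|t|^2}$, and put $\varphi_N=T^NW^{-N}\varphi$. The last identity shows that each $L^2$-Sobolev norm of $\varphi_N$ grows at most polynomially in $N$. By Sobolev embedding, $\varphi$ is smooth and $\|\varphi_N\|_{C^s}\ll N^C$ for some $C=C(s)$.

On the other hand,

$$
\langle T^N\varphi,\varphi_N\rangle=\langle W^N\varphi,\varphi\rangle=\prod_{i=1}^p\Big(\frac2{a_i^N+a_i^{-N}}\Big)^{1/2}\ge\exp\Big(-\frac N2\sum_i|\log a_i|\Big)\ge e^{-N\operatorname{ent}(z)}.
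$$

The last step uses $|\det B|=1$. Since $\varphi$ has mean zero, this proves (b).

### Part (c)

Suppose that no $d\alpha(z)$ with $z\ne0$ has a root of unity as an eigenvalue. Applying (8) to the eigencharacters on all the $V_j$ gives $\varrho_*(z)\ge h_*\|z\|$ for some $h_*>0$. By (a), the estimate (1) holds for every $n$ as soon as $s>\eta/h_*$. So the third condition implies the second, and the second clearly implies the first.

If the third condition fails, then $d\alpha(z)$ has the eigenvalue $1$ for some $z\ne0$. By (b), the estimate (1) with $n=2$ fails for every $s$ once $\eta>\operatorname{ent}(z)/\|z\|$. So the first condition fails. ∎

### Two examples

Let $\mathbb K$ be a totally real field of degree at least $3$. Let $X$ be the quotient of the Heisenberg group over $\mathbb K\otimes\mathbb R$ by its points over $\mathcal O$. Let $u$ range over a torsion-free subgroup of $\mathcal O^\times$ of rank $l\ge2$.

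For the action $(x,y,w)\mapsto(ux,uy,u^2w)$ we have $\varrho_*=\varrho$. By Theorem 3(a) and (7), the supremum of the admissible exponents in (1) lies in $[sh_\alpha,2sh_\alpha]$ for all $n$ and all $s>0$. The same holds for every totally ergodic action on a torus.

For the action $(x,y,w)\mapsto(ux,u^{-1}y,w)$ we have $\varrho_*=0$. By Theorem 3(b), the exponent stays bounded however smooth the functions are. Corollary 2 still gives one positive exponent for all orders and all tuples of times.
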